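\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Sh}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Local loop lemma for smooth digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Ol\v s\'ak's local loop lemma holds for all strongly connected
digraphs of algebraic length 1, and for all finite, smooth, weakly connected
digraphs of algebraic length 1. The second result strengthens the loop lemma
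of Barto, Kozik and Niven. For infinite digraphs we show that strong
connectivity cannot be weakened, and that without it the place of the loop is
taken by shift graphs. We also answer Ol\v s\'ak's question on locally
satisfied Taylor identities.
\end{abstract}

\section{Introduction}

A loop lemma says that a digraph which is well connected and compatible with a
suitable operation must have a loop. The best known one is due to Barto, Kozik
and Niven.

\begin{theorem}[loop lemma \cite{BKN,BK}]\label{bkn}
A finite, smooth, weakly connected digraph of algebraic length 1 that is
compatible with a Taylor operation has a loop.
\end{theorem}

It settles the complexity of the constraint satisfaction problem for smooth
digraphs \cite{BKN}, and it yields 4-ary Siggers terms \cite{KMM} and cyclic
terms \cite{BK} in finite Taylor algebras.

The Taylor identities have to hold at all vertices. Ol\v s\'ak discovered that
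a single edge for each coordinate of the operation can do the same work, even
in an infinite digraph. We write $[n]=\{0,\ldots,n-1\}$.

\begin{theorem}[local loop lemma {\cite[Theorem 3.1]{Local}}]\label{olsak}
Let $\G$ be a strongly connected digraph with closed walks of all lengths
greater than one, compatible with an idempotent $n$-ary operation $t$. If there
are vertices $\alpha_{i,j}$ such that
\begin{equation}\tag{$*$}\label{star}
\alpha_{i,i}\to t(\alpha_{i,0},\ldots,\alpha_{i,n-1})
\quad\text{for every }i\in[n],
\end{equation}
then $\G$ has a loop.
\end{theorem}

The main theorem of \cite{Local} also covers connected non-bipartite undirected
graphs, and Theorem 5.1 there relaxes \eqref{star} as follows. Call a map
\[
x\mapsto t(c_0,\ldots,c_{i-1},x,c_{i+1},\ldots,c_{n-1})
\]
an \emph{$i$-translation} with \emph{parameters} $c_j$, and write $a\le_i b$ if
a finite sequence of $i$-translations takes $a$ to $b$. Then it is enough to
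have, for each $i$, an edge $a\to b$ with $a\le_i b$.

The price of locality in Theorem~\ref{olsak} is a structural assumption much
stronger than that of Theorem~\ref{bkn}. Section 6 of \cite{Local} raises two
problems about it.

\begin{question}\label{q}
Does the local loop lemma hold for all strongly connected digraphs of algebraic
length 1? Can strong connectivity be weakened, as Theorem~\ref{bkn} suggests?
\end{question}

Our main result answers both. Call a digraph \emph{finitely smooth} if each
vertex belongs to a finite smooth subdigraph. Finite smooth digraphs have this
property, and so do strongly connected digraphs with at least one edge. The
\emph{shift graph} $\Sh_r(k)$ has the increasing $r$-tuples from $[k]$ as
vertices, and an edge $(j_1,\ldots,j_r)\to(j_2,\ldots,j_{r+1})$ whenever
$j_1<\cdots<j_{r+1}$.

\begin{theorem}[smooth local loop lemma]\label{main}
Let $\G$ be a digraph on a set $A$ and let $t\colon A^n\to A$. Assume that
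\begin{enumerate}[(1)]
\item $t$ is idempotent,
\item $\G$ is compatible with $t$,
\item $\G$ is weakly connected, finitely smooth, and of algebraic length 1,
\item for every $i\in[n]$ there is an edge $a_i\to b_i$ with $a_i\le_i b_i$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item If $\G$ is strongly connected, it has a loop.
\item If $\G$ is finite, it has a loop. The same is true if $\G$ can be coloured
with finitely many colours so that distinct adjacent vertices get distinct
colours.
\item In every case there is $r$ such that $\Sh_r(k)$ maps homomorphically to
$\G$ for all $k$.
\end{enumerate}
\end{theorem}

A loop satisfies (4) for all $i$ at once, so in (a) and (b) this assumption is
necessary as well as sufficient. Part (a) contains both cases of the main
theorem of \cite{Local}. Part (b) has exactly the structural assumptions of
Theorem~\ref{bkn} and implies it (Corollary~\ref{upper}).

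One would like to conclude that there is a loop from (1)--(4) alone. This is
false, and the theorem is sharp in several respects.
\begin{itemize}
\item Part (a) fails for a digraph with two strong components
(Proposition~\ref{two}).
\item A loopless digraph $\HH$ containing the vertices $\alpha_{i,j}$ of
\eqref{star} forces a loop in all compatible digraphs around it only if it is
strongly connected and of algebraic length 1 (Proposition~\ref{forcing}).
\item Parts (b) and (c) fail if ``finitely smooth'' is replaced by ``smooth''
(Proposition~\ref{integers}).
\item Part (c) describes all obstructions to colouring that follow from
(1)--(4) (Proposition~\ref{exact}).
\end{itemize}

Other loop lemmata for infinite digraphs rest on global assumptions: an
absorption property of all neighbourhoods \cite{Weakest}, an identity
$t(\ldots)\approx t(\ldots)$ in the strongly connected case \cite{Strongly},
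or an oligomorphic group of automorphisms \cite{BBKMP,BKNP}. The closest
result to (b) under a weak algebraic assumption is \cite[Theorem 5.2]{Local},
which concerns finite strongly connected digraphs and imposes a condition on
every pair of vertices.

Part (a) is a short step from \cite[Theorem 5.1]{Local}: assumption (4) turns
out to pass to relational powers. The main new point is the passage from smooth
to strongly connected digraphs. We consider the exponential digraph
$\G^{\Sh_r(k)}$, whose loops are the homomorphisms $\Sh_r(k)\to\G$, and show
that any given edge of $\G$ can be traversed backwards in it, with $r$
independent of $k$. Part (a) then gives (c), and Ramsey's theorem gives (b).
Exponential structures go back to Lov\'asz \cite{Lovasz} and shift graphs to
Erd\H os and Hajnal \cite{EH}. Auxiliary digraphs whose loops encode
homomorphisms were used for loop conditions in \cite{Strongly}.

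\subsection{Outline}

Section~\ref{prelim} fixes notation. Section~\ref{strong} proves part (a) of
Theorem~\ref{main}; it includes a short proof of Theorem~\ref{olsak}, so that
the argument is self-contained. Section~\ref{smooth} proves parts (b) and (c).
Section~\ref{higher} treats relations of higher arity and answers
\cite[Question 6.1]{Local}. Section~\ref{limits} contains the counterexamples,
and Section~\ref{conclusion} lists what remains open. Statements of
\cite{Local} are numbered as in its arXiv version.

\section{Preliminaries and notation}\label{prelim}

\subsection{Words}

A word $w=w_0\cdots w_{N-1}$ has \emph{period} $p\ge1$ if $w_s=w_{s+p}$ whenever
both letters exist. We use the theorem of Fine and Wilf \cite{FW}: a word of
length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\subsection{Operations, star powers}

An operation $t\colon A^n\to A$ is \emph{idempotent} if $t(x,\ldots,x)=x$ for
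all $x$. It is a \emph{Taylor operation} if it is idempotent and satisfies, for
each $i\in[n]$, an identity
\[
t(u_0,\ldots,u_{n-1})\approx t(v_0,\ldots,v_{n-1}),
\qquad u_j,v_j\in\{x,y\},\quad u_i=x,\quad v_i=y.
\]
Operations act on tuples and on functions coordinatewise. A relation is
\emph{compatible} with $t$ if it is closed under this action.

The relation $\le_i$ is a preorder. If $t$ is idempotent, every element is fixed
by some $i$-translation, so a sequence of translations witnessing $a\le_i b$ can
be padded to any greater length.

As in \cite{Local}, the arguments of the \emph{star power} $t^{*N}$ are indexed
by words. For $f\colon[n]^N\to A$ let $t^{*0}(f)$ be the only value of $f$ if
$N=0$, and otherwise put
\[
t^{*N}(f)=t\bigl(t^{*(N-1)}(f_0),\ldots,t^{*(N-1)}(f_{n-1})\bigr),
\qquad f_j(w)=f(jw).
\]
Star powers inherit idempotency and compatibility from $t$. By induction on $M$,
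\begin{equation}\label{fubini}
t^{*(M+N)}(f)=t^{*M}(g),\qquad\text{where }g(v)=t^{*N}\bigl(w\mapsto f(vw)\bigr).
\end{equation}

\begin{lemma}\label{dummy}
Let $t$ be idempotent and $0\le p_1<\cdots<p_k<N$. If
$f(w)=g(w_{p_1}\cdots w_{p_k})$ for all $w\in[n]^N$, then
$t^{*N}(f)=t^{*k}(g)$.
\end{lemma}
\begin{proof}
We use induction on $N$. If $0$ is one of the selected positions, then
$t^{*(N-1)}(f_j)=t^{*(k-1)}(g_j)$ for all $j$. If it is not, then
$t^{*(N-1)}(f_j)=t^{*k}(g)$ for all $j$. In both cases apply $t$.
\end{proof}

The next lemma comes from the proof of \cite[Theorem 5.1]{Local}.

\begin{lemma}\label{pigeon}
Let $t$ be idempotent and compatible with a digraph $\G$ that satisfies
assumption (4) of Theorem~\ref{main}. Then \eqref{star} holds for some star
power of $t$.
\end{lemma}
\begin{proof}
Choose $k\ge1$ such that, for every $i$, a sequence of exactly $k$
$i$-translations takes $a_i$ to $b_i$. Define $g_i\colon[n]^k\to A$ as follows.
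Put $g_i(i\cdots i)=a_i$. If $w$ begins with $\ell$ letters $i$ followed by
$j\ne i$, let $g_i(w)$ be the parameter $c_j$ of translation number $k-\ell$.
Then $t^{*k}(g_i)=b_i$.

Any $v\in[n]^{nk}$ has some letter $i$ at $k$ positions $p_1<\cdots<p_k$. Put
$\alpha_{v,w}=g_i(w_{p_1}\cdots w_{p_k})$ for $w\in[n]^{nk}$. Then
$\alpha_{v,v}=a_i$, and $t^{*nk}(w\mapsto\alpha_{v,w})=b_i$ by
Lemma~\ref{dummy}.
\end{proof}

\subsection{Digraphs}

Digraphs may be infinite. A digraph is \emph{smooth} if every vertex has an
incoming and an outgoing edge. A \emph{walk} follows edges forwards. An
\emph{oriented walk} may also follow them backwards, and its \emph{net length}
is the number of forward steps minus the number of backward steps. Strong and
weak connectivity refer to walks and oriented walks, respectively. A digraph
has \emph{algebraic length 1} if it has no homomorphism to a directed cycle of
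length at least two. For a weakly connected digraph this is equivalent to having
a closed oriented walk of net length 1.

We call a digraph \emph{primitive} if it is strongly connected and has algebraic
length 1. It is standard that any two vertices of a primitive digraph, equal or
not, are joined by walks of all sufficiently large lengths; see
\cite[Propositions 2.3 and 2.4]{Local}.

The \emph{relational power} $\G^{\circ k}$ has an edge $u\to v$ whenever $\G$ has
a walk of length $k$ from $u$ to $v$. For digraphs $\G$ and $\X$, the vertices of
the \emph{exponential digraph} $\G^{\X}$ are all maps from the vertices of $\X$
to the vertices of $\G$. It has an edge $F\to F'$ if $F(x)\to F'(x')$ for every
edge $x\to x'$ of $\X$. Its loops are thus the homomorphisms $\X\to\G$. The
constant map with value $a$ is denoted by $\bar a$, and $a\mapsto\bar a$ is a
homomorphism $\G\to\G^{\X}$. If $\G$ is compatible with $t$, so are
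$\G^{\circ k}$ and $\G^{\X}$.

\begin{lemma}[{\cite[Proposition 2.5]{Local}}]\label{closed}
If $\G$ is compatible with an idempotent operation $t$, then each strong
component of algebraic length 1 is closed under $t$.
\end{lemma}
\begin{proof}
Let $u,v_0,\ldots,v_{n-1}$ lie in the component. Applying $t$ to walks of a
common length from $u$ to the $v_j$ gives a walk from $u$ to
$t(v_0,\ldots,v_{n-1})$. A walk back is obtained in the same way.
\end{proof}

\begin{lemma}\label{propagate}
Let $\G$ be smooth and compatible with $t$. If $a\to b$ and $a\le_i b$, then
there is an infinite walk $a=a^0\to a^1\to a^2\to\cdots$ with
$a^s\le_i a^{s+1}$ for all $s$.
\end{lemma}
\begin{proof}
Write $b=p(a)$, where $p$ is a composition of $i$-translations. Let $p'$ arise
from $p$ by replacing each parameter with one of its out-neighbours. By
compatibility, $b=p(a)\to p'(b)$, and $b\le_i p'(b)$. Now repeat the argument
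with this edge.
\end{proof}

\section{Strongly connected digraphs}\label{strong}

We first deduce part (a) from Theorem~\ref{olsak}.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose that $\G$ has no loop. Since $\G$ is primitive, there is a largest
$k\ge1$ for which it has no closed walk of length $k$. The digraph
$\G^{\circ k}$ is loopless, strongly connected, compatible with $t$, and has
closed walks of all lengths greater than one. Lemma~\ref{propagate} gives for
each $i$ a walk of length $k$ from $a_i$ to a vertex $b_i'$ with
$a_i\le_i b_i'$. Hence $\G^{\circ k}$ satisfies (4). By Lemma~\ref{pigeon} it
satisfies \eqref{star} for a star power of $t$, which contradicts
Theorem~\ref{olsak}.
\end{proof}

The rest of the section proves Theorem~\ref{olsak}. The plan, a substitution into
a star power that turns the shift of words into edges, is Ol\v s\'ak's. We build
the substitution with the greedy choice of markers known from symbolic dynamics
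\cite{Krieger,Boyle}, which avoids most of the case analysis of \cite{Local}.

\begin{proposition}\label{substitution}
Let $\G$ be a strongly connected digraph on $A$ with closed walks of all lengths
greater than one, and let $\alpha_{i,j}\in A$ for $i,j\in[n]$. There are integers
$1\le W\le D$ and a map $f\colon[n]^{2D+1}\to A$ with the following property.
For $x\in[n]^{\Z}$ put $y_s=f(x_{s-D}\cdots x_{s+D})$.
\begin{enumerate}[(i)]
\item If $x_{-W}=\cdots=x_0=i$, then $y_0=\alpha_{i,i}$ and $y_1=\alpha_{i,x_1}$.
\item If $x_{-W}\cdots x_0$ is not constant, then $y_0\to y_1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{olsak}]
Regard $y_0$ and $y_1$ as functions of the word $x_{-D}\cdots x_{D+1}$. By
Lemma~\ref{dummy}, applying $t^{*(2D+2)}$ to either of them gives the same
vertex $z=t^{*(2D+1)}(f)$.

Fix $v=x_{-D}\cdots x_0$. Let $g_0(v)$ and $g_1(v)$ be the results of applying
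$t^{*(D+1)}$ to $y_0$ and $y_1$, as functions of the remaining letters
$x_1\cdots x_{D+1}$. In case (ii) we have $g_0(v)\to g_1(v)$ by compatibility.
In case (i), Lemma~\ref{dummy} gives $g_0(v)=\alpha_{i,i}$ and
$g_1(v)=t(\alpha_{i,0},\ldots,\alpha_{i,n-1})$, so $g_0(v)\to g_1(v)$ by
\eqref{star}. Therefore, by \eqref{fubini},
\[
z=t^{*(D+1)}(g_0)\to t^{*(D+1)}(g_1)=z.\qedhere
\]
\end{proof}

\subsection{Construction of the substitution}

We prove Proposition~\ref{substitution}. Two closed walks of coprime lengths
through one vertex generate closed walks of all large lengths. Add a closed walk
for each of the finitely many missing lengths greater than one, the vertices
$\alpha_{i,j}$, and walks connecting all of these in both directions. The result
is a finite primitive subdigraph $\HH$ that has closed walks of all lengths
greater than one. Choose $K\ge2$ such that any two vertices $u,v$ of $\HH$ are
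joined in $\HH$ by a walk of every length $\ell\ge K$, and fix one such walk for
each triple $(u,v,\ell)$.

Put $W=3K$. The \emph{window} of $x\in[n]^{\Z}$ at position $s$ is the word
$x_{s-W}\cdots x_{s-1}$. A word of length $W$ is \emph{periodic} if its least
period is smaller than $K$.

\begin{claim}\label{overlap}
If $0<s'-s<K$ and the windows at $s$ and $s'$ are periodic, then they have the
same least period $p$, and $x_{s-W}\cdots x_{s'-1}$ has period $p$.
\end{claim}
\begin{proof}
Let $p,q$ be the two least periods. The windows overlap in more than $2K>p+q$
letters, so the overlap has period $d=\gcd(p,q)$. The overlap contains a full
period of each window, hence both windows have period $d$, and $p=q=d$. Any two
positions of the union at distance $p$ lie in a common window.
\end{proof}

We mark positions in rounds. In round $0$ we mark all positions with a periodic
window. Let $w^1,\ldots,w^M$ list the non-periodic words of length $W$. In round
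$\ell=1,\ldots,M$ we mark every position whose window is $w^\ell$ and whose
distance from all marks of earlier rounds is at least $K$.

Every position is at distance less than $K$ from a mark, so consecutive marks are
less than $2K$ apart. If two positions at distance $d<K$ have the same window,
that window has period $d$. Thus two marks at distance less than $K$ both come
from round $0$, and by Claim~\ref{overlap} all positions between them are marked.
In summary, consecutive marks $s<s'$ satisfy one of the following:
\begin{itemize}
\item $K\le s'-s<2K$;
\item $s'=s+1$ and both windows are periodic.
\end{itemize}

For a periodic word $w$ with least period $p$, let $w^+$ be obtained by deleting
the first letter and appending the letter that continues the period. By
Claim~\ref{overlap}, $w^+$ also has least period $p$. The map $w\mapsto w^+$
permutes these words in cycles of length exactly $p$, since a shorter cycle would
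give a shorter period. For $2\le p<K$, we map each of these cycles onto a closed
walk of length $p$ in $\HH$. This defines vertices $\nu(w)$ with
$\nu(w)\to\nu(w^+)$. For non-periodic $w$, let $\nu(w)$ be a fixed vertex
of $\HH$.

For a mark $s$ with window $w$ we now put
\[
y_s=\begin{cases}
\alpha_{i,x_s}&\text{if }w=i\cdots i,\\
\nu(w)&\text{if $w$ is not constant.}
\end{cases}
\]
Between consecutive marks $s<s'$ with $s'-s\ge K$, we let $y_s,\ldots,y_{s'}$ be
the fixed walk of length $s'-s$ from $y_s$ to $y_{s'}$.

These rules commute with translations of $\Z$. Whether $s$ is marked depends only
on the letters within distance $W+MK$ of $s$, and $y_s$ depends only on the marks
within distance $2K$ and their values. Hence $y_s=f(x_{s-D}\cdots x_{s+D})$ for
some $f$ and some $D\ge W$.

Property (i) holds by definition. For (ii), either $y_0\to y_1$ is a step of one
of the fixed walks, or the windows at $0$ and $1$ are both periodic. In the
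latter case Claim~\ref{overlap} shows that they are $w$ and $w^+$ for some $w$.
The word $w$ is not constant, because $x_{-W}\cdots x_0$ is not. So
$y_0=\nu(w)\to\nu(w^+)=y_1$. This proves Proposition~\ref{substitution}.

\section{Smooth digraphs}\label{smooth}

We prove part (c) in a form that puts assumptions on only a finite piece of the
digraph.

\begin{theorem}\label{local-smooth}
Let $\G$ be a digraph compatible with an idempotent $n$-ary operation $t$. Let
$\HH$ be a smooth, weakly connected subdigraph of algebraic length 1 with
$h<\infty$ vertices. Assume that for each $i\in[n]$ there is an edge
$a_i\to b_i$ of $\G$ such that $a_i$ is in $\HH$ and is taken to $b_i$ by a
sequence of $i$-translations with parameters in $\HH$. Then $\Sh_r(k)$ maps
homomorphically to $\G$ for $r=4h^2+1$ and all $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Take a finite weakly connected subdigraph of $\G$ that contains a closed oriented
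walk of net length 1, the vertices $a_i$, and all parameters used to witness (4).
For each of its vertices add a finite, weakly connected, smooth subdigraph
containing that vertex. Theorem~\ref{local-smooth} applies to the resulting
subdigraph $\HH$ and gives (c).

For (b), take a colouring as in the statement; if $\G$ is finite, give each
vertex its own colour. A homomorphism $F\colon\Sh_r(k)\to\G$ induces a colouring
of the $r$-element subsets of $[k]$. If $k$ is large, Ramsey's theorem gives
$j_1<\cdots<j_{r+1}$ such that the two ends of the edge
$F(j_1,\ldots,j_r)\to F(j_2,\ldots,j_{r+1})$ have the same colour. This edge is a
loop.
\end{proof}

Theorem~\ref{local-smooth} follows from a statement that involves no operation.

\begin{proposition}\label{reverse}
Let $\HH$ be a smooth digraph with $h<\infty$ vertices, let $u\to v$ be an edge,
and let $r=4h^2+1$. For every $k$ there is a walk from $\bar v$ to $\bar u$ in
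$\HH^{\Sh_r(k)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{local-smooth}]
The digraph $\G^{\Sh_r(k)}$ is compatible with $t$ and contains
$\HH^{\Sh_r(k)}$. Since $\HH$ is weakly connected, Proposition~\ref{reverse}
shows that all constant maps with a value in $\HH$ lie in one strong component
$C$ of $\G^{\Sh_r(k)}$. This component receives a homomorphism from $\HH$, so it
has algebraic length 1. By Lemma~\ref{closed}, it is closed under $t$.

The component $C$ contains $\bar a_i$ and the constant maps of all the
parameters. It therefore contains $\bar b_i$, and both $\bar a_i\to\bar b_i$ and
$\bar a_i\le_i\bar b_i$ hold within $C$. By Theorem~\ref{main}(a), $C$ has a
loop. This loop is a homomorphism $\Sh_r(k)\to\G$.
\end{proof}

\subsection{Reversing an edge}

The edge $u\to v$ lies on a walk that leaves one cycle and enters another. Along
any walk in a shift graph the entries grow at least as fast as time, so they
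overtake time at most once. We let that moment trigger the passage from the first
cycle to the second. At early times the passage has then already happened
everywhere, while at late times it has happened nowhere.

\begin{proof}[Proof of Proposition~\ref{reverse}]
Choose an out-neighbour and an in-neighbour of every vertex of $\HH$. Following
these choices extends $z_0=u$, $z_1=v$ to a walk $(z_s)_{s\in\Z}$. It is periodic
for $s\ge h$ and for $s\le-h$, with periods at most $h$. Let $m$ be a common
multiple of the two periods with $h\le m\le h^2$. Then
\begin{equation}\label{tails}
z_p=z_q\quad\text{if }p\equiv q\pmod m\text{ and either }p,q\ge m
\text{ or }p,q\le-m.
\end{equation}
For $c\in\Z$ let $\rho(c)=m\lfloor c/m\rfloor$, so that $c-m<\rho(c)\le c$.

Put $d=2h^2\ge2m$, and write the vertices of $\Sh_r(k)$ as
$\mathbf j=(j_{-d},\ldots,j_d)$. For $s\in\Z$, let $e$ be the least index in
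$\{-d,\ldots,d\}$ with $j_e\ge s+e$, and let $e=d+1$ if there is none. Define
\[
c_s(\mathbf j)=s+e,\qquad F_s(\mathbf j)=z_{s-\rho(c_s(\mathbf j))}.
\]

We claim that $F_s\to F_{s+1}$. Consider an edge $\mathbf j\to\mathbf j'$ given
by $j_{-d}<\cdots<j_{d+1}$, and put $c=c_s(\mathbf j)$ and
$c'=c_{s+1}(\mathbf j')$. Since $F_s(\mathbf j)\to z_{s+1-\rho(c)}$, it suffices
to prove
\begin{equation}\label{goal}
z_{s+1-\rho(c)}=z_{s+1-\rho(c')}.
\end{equation}
The two subscripts are congruent modulo $m$. The sequence $j_e-e$ is
non-decreasing, so the indices $e\in\{-d,\ldots,d+1\}$ with $j_e\ge s+e$ form a
final segment. There are three cases.
\begin{enumerate}
\item The segment contains all indices. Then $c=s-d$ and $c'=s+1-d$. Both
subscripts in \eqref{goal} are at least $d\ge m$, and \eqref{tails} applies.
\item The segment is empty. Then $c=s+d+1$ and $c'=s+d+2$. Both subscripts are
less than $m-d\le-m$, and \eqref{tails} applies.
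\item The segment starts at an index $e>-d$. Then $c=s+e$; if $e=d+1$, this is
the default value in the definition. The entry $j_e$ has index $e-1$ in
$\mathbf j'$, so $c'=(s+1)+(e-1)=c$.
\end{enumerate}
This proves the claim.

For $s=0$ we have $c_0(\mathbf j)=-d$ for every $\mathbf j$. The number
$-\rho(-d)$ is a multiple of $m$ and is at least $m$, so $F_0=\bar z_m$. If
$s\ge k+d$ is a multiple of $m$, then $c_s(\mathbf j)=s+d+1$ for every
$\mathbf j$. The number $s-\rho(s+d+1)$ is a multiple of $m$ and is at most $-m$,
so $F_s=\bar z_{-m}$. The required walk is
\[
\bar v=\bar z_1\to\cdots\to\bar z_m=F_0\to\cdots\to F_s=\bar z_{-m}
\to\cdots\to\bar z_0=\bar u.\qedhere
\]
\end{proof}

\subsection{Finite digraphs}

In this subsection $\G$ is a finite, smooth, weakly connected digraph of
algebraic length 1, compatible with an idempotent $n$-ary operation $t$. Here the
direction of the edges in (4) does not matter.

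\begin{corollary}
The digraph $\G$ has a loop if and only if, for every $i\in[n]$, the ends of some
edge are comparable in $\le_i$.
\end{corollary}
\begin{proof}
A loop has comparable ends. For the converse we verify (4). Suppose that $b\to a$
and $a\le_i b$. Lemma~\ref{propagate} for the reversed digraph gives a
$\le_i$-increasing sequence $a^0\leftarrow a^1\leftarrow\cdots$. By finiteness,
$a^s=a^{s'}$ for some $s<s'$. Then $a^{s+1}\le_i a^s$ and $a^{s+1}\to a^s$, as
(4) requires. Now apply Theorem~\ref{main}(b).
\end{proof}

The next corollary removes strong connectivity from \cite[Theorem 5.2]{Local}.

\begin{corollary}\label{upper}
If, for every $i\in[n]$, any two vertices have a common upper bound in $\le_i$,
then $\G$ has a loop. In particular, Theorem~\ref{bkn} holds.
\end{corollary}
\begin{proof}
By finiteness there is a vertex $b_i$ with $a\le_i b_i$ for all $a$. Any edge
entering $b_i$ satisfies (4). If $t$ is a Taylor operation, the common value of
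the two sides of its $i$-th identity is an upper bound of $x$ and $y$ in $\le_i$.
\end{proof}

\section{Relations of higher arity}\label{higher}

For a relation $R\subseteq A^{m+1}$ with $m\ge1$, let $\D(R)$ be the digraph on
$A^m$ that has an edge $(a_0,\ldots,a_{m-1})\to(a_1,\ldots,a_m)$ for each
$(a_0,\ldots,a_m)\in R$.

\begin{theorem}\label{hyper}
Let $R\subseteq A^{m+1}$ be compatible with an idempotent $n$-ary operation $t$.
Assume that $\D(R)$ is primitive, or that it is finite, smooth, weakly connected
and of algebraic length 1. Then $R$ contains a constant tuple if and only if, for
every $i\in[n]$, it contains a tuple with $a_0\le_i a_1\le_i\cdots\le_i a_m$.
\end{theorem}
\begin{proof}
Necessity is clear. The digraph $\D(R)$ is compatible with $t$. Since sequences
of translations can be padded to a common length, the preorder $\le_i$ on $A^m$
is the coordinatewise one. So the given tuples are edges as in (4). By
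Theorem~\ref{main} there is a loop in $\D(R)$, that is, a constant tuple in $R$.
\end{proof}

An idempotent algebra with a Taylor term has a 6-ary term satisfying the
identities below \cite{Weakest}. Question 6.1 of \cite{Local} asks whether this
remains true when the variables are restricted to a subset. It does.

\begin{theorem}\label{six}
Let $\mathbf A$ be an idempotent algebra and $X\subseteq A$. Assume that a term
operation $t$ satisfies a system of Taylor identities for all $x,y\in X$. Then
there is a term operation $o$ such that, for all $x,y\in X$,
\[
o(x,y,y,y,x,x)=o(y,x,y,x,y,x)=o(y,y,x,x,x,y).
\]
\end{theorem}
\begin{proof}
We may assume $|X|\ge2$. Let $x,y\colon X^2\to A$ be the two projections, and let
$F$ be the set of functions that they generate under $t$. Let $R\subseteq F^3$ be
generated under $t$ by the six non-constant triples from $\{x,y\}^3$. A constant
triple in $R$ is the value of a term $o$ on these six generators, and such a term
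satisfies the required equalities. We check the assumptions of
Theorem~\ref{hyper}.

In $\D(R)$ we have the walks
\[
xy\to yx\to xy,\qquad xx\to xy\to yx\to xx,\qquad xy\to yy\to yx.
\]
So $\{x,y\}^2$ lies in a strong component of algebraic length 1. This component
is closed under $t$ by Lemma~\ref{closed}. By idempotency, $\{x,y\}^2$ generates
first $F\times\{x,y\}$ and then $F^2$. Hence $\D(R)$ is primitive.

Fix $i$. The $i$-th Taylor identity gives an element
\[
b=t(u_0,\ldots,u_{n-1})=t(v_0,\ldots,v_{n-1})
\]
of $F$, where $u_j,v_j\in\{x,y\}$, $u_i=x$ and $v_i=y$. Let
$c=t(y,\ldots,y,b,y,\ldots,y)$, with $b$ in coordinate $i$. Then
$x\le_i b\le_i c$. Applying $t$ to the generators $(x,y,u_j)$ gives
$(x,y,b)\in R$. Now apply $t$ to $(x,y,b)$ in coordinate $i$ and to the
generators $(x,v_j,y)$ in the coordinates $j\ne i$. The result is
$(x,b,c)\in R$.
\end{proof}

The digraph in this proof has closed walks of all lengths greater than one, so
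the results of \cite{Local} would suffice for this application. What is new here
is the choice of $\D(R)$ and of the triple $(x,b,c)$.

\section{Limits of the theorem}\label{limits}

Counterexamples without strong connectivity are known for loop conditions
\cite[Section 6]{Strongly}. Here we give examples for the local assumptions.
Throughout, (1)--(4) are the assumptions of Theorem~\ref{main}.

\subsection{Smoothness and connectivity}

\begin{proposition}\label{integers}
There is a loopless, 3-colourable, smooth, weakly connected digraph of algebraic
length 1 that satisfies (1), (2) and (4).
\end{proposition}
\begin{proof}
Take $\Z$ with the edges $a\to a+1$ and $a\to a+2$, coloured by residues modulo
3. Let $t$ be the ternary median. It is monotone and commutes with adding a
constant, so it is compatible with the edges. Finally,
$0\to1=t(0,1,1)=t(1,0,1)=t(1,1,0)$.
\end{proof}

Say that a digraph $\HH$ \emph{forces a loop} if $\G$ has a loop whenever $\HH$
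is a subdigraph of $\G$, the digraph $\G$ is compatible with an idempotent
operation $t$, and \eqref{star} holds in $\G$ for some vertices $\alpha_{i,j}$
of $\HH$.

For a digraph $\HH$ on $V$, let $\Q[\HH]$ be the digraph on $\Q\times V$ in which
$(q,u)\to(q',u')$ if $q<q'$, or if $q=q'$ and $u\to u'$. We call $q$ the
\emph{level} of $(q,u)$. This digraph is compatible with the idempotent operation
\begin{equation}\label{average}
t\bigl((q_0,u_0),(q_1,u_1)\bigr)=\Bigl(\frac{q_0+q_1}2,\;u_0\Bigr).
\end{equation}
Indeed, when $t$ is applied to two edges, either the average level increases or
both edges stay on their levels.

\begin{proposition}\label{forcing}
A loopless digraph $\HH$ with at least two vertices forces a loop if and only if
it is primitive.
\end{proposition}
\begin{proof}
If $\HH$ is primitive, apply Lemma~\ref{closed} and Theorem~\ref{main}(a) to the
strong component of $\G$ that contains it.

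If $\HH$ is not strongly connected, split its vertex set into non-empty parts
$V_0,V_1$ with no edge from $V_1$ to $V_0$. Embed $\HH$ into the loopless digraph
$\Q[\HH]$ by placing $V_0$ on level $0$ and $V_1$ on level $1$. For the operation
\eqref{average}, condition \eqref{star} holds with $\alpha_{i,i}\in V_0$ and
$\alpha_{i,j}\in V_1$ for $j\ne i$.

Finally, suppose that $\HH$ is strongly connected and has a homomorphism
$\lambda$ to the directed cycle $\Z_d$, where $d\ge2$. Then $\lambda$ is onto.
Let $\G$ be the digraph on $\Z_d\times V$ with all edges $(q,u)\to(q+1,u')$, and
embed $\HH$ by $u\mapsto(\lambda(u),u)$. The operation sending
$(q_0,u_0),(q_1,u_1),(q_2,u_2)$ to $(q_0-q_1+q_2,u_0)$ is idempotent and
compatible with $\G$. For each $i$ the equation $q_0-q_1+q_2=q_i+1$ has a
solution, which gives \eqref{star}.
\end{proof}

The digraph $\Q[\HH]$ has infinitely many strong components. One might hope to
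unite (a) and (b) by allowing finitely many. This fails too.

\begin{proposition}\label{two}
There is a loopless digraph with exactly two strong components that satisfies
(1)--(4).
\end{proposition}
\begin{proof}
Let $U,V$ be disjoint infinite sets of variables. Let $A$ be the set of terms
over $U\cup V$ in one binary symbol that have no subterm of the form $s\cdot s$.
Define $t(s,s')=s\cdot s'$ for $s\ne s'$, and $t(s,s)=s$. Let $C$ consist of the
terms with all variables in $V$. Then $t(s,s')\in C$ if and only if $s,s'\in C$.
Choose $\lambda\colon V\to\Z_3$ with three infinite fibres and extend it to $C$
by $\lambda(s\cdot s')=2\lambda(s)+2\lambda(s')$. The edge relation of $\G$ is
generated under $t$ by
\begin{itemize}
\item the pairs $(s,s')\in C^2$ such that $\lambda(s')=\lambda(s)+1$ and $s'$ is
not a subterm of $s$;
\item the pairs $(s,s')\in(A\setminus C)\times A$ such that neither term is a
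subterm of the other.
\end{itemize}
By induction, an edge that starts in $C$ ends in $C$ and increases $\lambda$ by
one. Walks through fresh variables show that $C$ and $A\setminus C$ are strongly
connected, and there are edges from $U$ to $V$. Since $U$ spans a complete graph,
(3) holds. If $v,w\in V$ have $\lambda(v)=0$ and $\lambda(w)=2$, then
$v\to t(v,w)$ and $v\to t(w,v)$, so (4) holds.

Write $s\preceq s'$ if $s$ is obtained from $s'$ by passing to the left factor
zero or more times. We show that every edge $s\to s'$ satisfies
\[
s'\not\preceq s,\qquad\text{and}\qquad s\preceq s'\ \Longrightarrow\ s'\in C.
\]
In particular, there is no loop. The generating edges have both properties. Let
$s=t(s_0,s_1)$ and $s'=t(s_0',s_1')$, where the edge $s_0\to s_0'$ has them. Note
that $s_0$ is either $s$ or its left factor, and likewise for $s_0'$.

If $s'\prec s$, then $s_0'\preceq s'\preceq s_0$, which is excluded. If $s'=s$,
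then $s_0'\not\preceq s_0$ forces $s_0\prec s_0'=s$. Hence $s\in C$, but $C$ has
no loop. If $s\prec s'$, then $s_0\preceq s\preceq s_0'$. Hence $s_0'\in C$, so
its subterm $s$ is in $C$, and so is $s'$.
\end{proof}

\subsection{Shift graphs are the only obstruction}

Let $\Gamma$ be an undirected graph, possibly infinite. A digraph is
\emph{$\Gamma$-colourable} if its underlying undirected graph maps
homomorphically to $\Gamma$.

\begin{proposition}\label{exact}
The following are equivalent.
\begin{enumerate}[(i)]
\item Some loopless digraph satisfying (1)--(4) has all its finite subdigraphs
$\Gamma$-colourable.
\item There is $r$ such that $\Sh_r(k)$ is $\Gamma$-colourable for all $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{main}(c) gives (i)$\Rightarrow$(ii). For the converse let
$\B=\Q[\mathbb K_2]$, where $\mathbb K_2$ is a symmetric edge on $\{0,1\}$. Let
$\B_L$ be the digraph whose vertices are the walks in $\B$ with $L$ vertices. It
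has an edge from the first $L$ to the last $L$ vertices of each walk with $L+1$
vertices. It is loopless and compatible with the operation \eqref{average}.

Each vertex of $\B_L$ extends to a two-sided walk in $\B$ that eventually
alternates on a single level in each direction, so $\B_L$ is finitely smooth. Any
two vertices of $\B_L$ have walks of length $L$ to a common vertex, obtained by
appending the same walk on higher levels. Hence $\B_L$ is weakly connected, and
taking the two ends of an edge gives algebraic length 1. Condition \eqref{star}
holds with $\alpha_{i,i}=((s,0))_{s\in[L]}$ and
$\alpha_{i,j}=((s+2,0))_{s\in[L]}$ for $j\ne i$. So $\B_L$ satisfies (1)--(4).

Let $\Sigma$ be the undirected shift graph on the increasing $r$-tuples from
$\Q\times\Z$, ordered lexicographically. Each finite subgraph of $\Sigma$ embeds
into the underlying graph of some $\Sh_r(k)$. It therefore suffices to show that
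$\B_L$ is $\Sigma$-colourable for some $L$.

For $q\in\Q$ and $\varepsilon\in\{0,1\}$ let
$e_q^\varepsilon=((q,\varepsilon),\ldots,(q,\varepsilon+r-1))$. The vertices
$e_q^0$ and $e_q^1$ of $\Sigma$ are adjacent, and both reach
$((q,r+1),\ldots,(q,2r))$ in $r$ steps. Thus for $K=2r+1$ we can fix walks
$\pi_q^\varepsilon$ of length $K$ in $\Sigma$ from $e_q^0$ to $e_q^\varepsilon$,
for both values of $\varepsilon$.

Consider a walk $(q_s,\varepsilon_s)_{s\in\Z}$ in $\B$. A \emph{run} is a maximal
interval on which $q_s$ is constant; it is \emph{long} if it has at least
$2K+2r$ positions. Label the positions of each short run on level $q$ by
$v_s=(q,0),(q,1),\ldots$ in order. In a long run on level $q$, label both the
first $r$ and the last $r$ positions by $(q,0),\ldots,(q,r-1)$. We define a walk
$(Y_s)$ in $\Sigma$. For a long run $[a,b]$ on level $q$, put $b'=b-r+1$ and let
\begin{itemize}
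\item $Y_a,\ldots,Y_{a+K}$ be the walk $\pi_q^{\varepsilon_{a+K}}$;
\item $Y_s=e_q^{\varepsilon_s}$ for $a+K\le s\le b'-K$;
\item $Y_{b'-K},\ldots,Y_{b'}$ be the reverse of $\pi_q^{\varepsilon_{b'-K}}$.
\end{itemize}
If the run is infinite, the instructions for a missing end are omitted. For all
other $s$ put $Y_s=(v_s,\ldots,v_{s+r-1})$. This formula also gives the values
already assigned at $s=a$ and $s=b'$.

If $s$ and $s+1$ lie in one of the intervals $[a,b']$, then $Y_s$ and $Y_{s+1}$
are adjacent, since $\varepsilon_s$ alternates along a run. Otherwise the
positions $s,\ldots,s+r$ meet each long run only in its first $r$ or only in its
last $r$ positions. Then $v_s<\cdots<v_{s+r}$, and again $Y_s$ and $Y_{s+1}$ are
adjacent. Finally, $Y_s$ is determined, by a rule independent of $s$, by the terms
of the given walk within a bounded distance $D$ of $s$. Every finite walk in $\B$
extends to a two-sided one, so this rule is a $\Sigma$-colouring of $\B_{2D+1}$.
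\end{proof}

Shift graphs with large $r$ have no short odd cycles \cite{EH}. Taking them as
$\Gamma$, we see that no single value of $r$ works in Theorem~\ref{main}(c) for
all digraphs.

\section{Conclusion}\label{conclusion}

The local loop lemma holds under the structural assumptions of the finite loop
lemma, and for arbitrary digraphs strong connectivity with algebraic length 1 is
the exact condition. The link between the two settings,
Proposition~\ref{reverse}, does not mention the operation and may be useful for
other loop lemmata.

That proposition does need directed cycles. Proposition~\ref{integers} shows that
they cannot simply be dropped, but its digraph has unbounded diameter. We do not
know whether a uniform bound on connectivity can replace them.

\begin{question}
Let $\G$ be a smooth digraph satisfying (1), (2) and (4). Assume that there is
one pattern of forward and backward steps such that any two vertices are joined
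by an oriented walk with this pattern. Does the conclusion of
Theorem~\ref{main}(c) hold?
\end{question}

Two further directions proposed in \cite{Local} are not settled here: a loop
common to several digraphs, and local loop lemmata without idempotency.

\end{document}
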